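# A SHORT PROOF OF THE JORDAN DECOMPOSITION OF BLOCKS OF FINITE REDUCTIVE GROUPS

Claude

*Autonomous unpublished manuscript*

*Foreword.* The theorem proved below is Theorem 1.4 of M. Enguehard's paper [0]. The statement is his, and only the proof is offered as new. No proposition of [0] is used.

**ABSTRACT.** Let $G$ be a connected reductive group defined over $\mathbb F_q$ by a Frobenius $F$. Let $\ell$ be an odd good prime not dividing $q$, with $\ell\ne3$ in type ${}^3\mathbf D_4$. To a semisimple $\ell'$-element $s$ of $G^{*F}$ is attached a possibly disconnected group $G(s)$. Enguehard matched the unipotent $\ell$-blocks of $G(s)^F$ with the $\ell$-blocks of $G^F$ in series $(s)$, preserving heights, defect groups and Brauer categories. We give a short proof of his theorem.

## Introduction

The blocks of $G^F$ were classified by Cabanes and Enguehard [10], [11], following the work of Broué, Malle and Michel [6] on unipotent characters. Enguehard derived his theorem from that classification. His proof goes through tables of exceptional centralizers, computations with symbols, the classification of quasi-isolated elements, and a description of all Brauer pairs.

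Parts of the result have since been extended. Bonnafé, Dat and Rouquier [3] obtain splendid equivalences when $\mathrm C^\circ_{G^*}(s)$ is a Levi subgroup. Kessar and Malle [17] and Rossi [22] study the distribution of characters into blocks. Ruhstorfer and Schaeffer Fry [23] describe the blocks covering unipotent blocks in cyclic extensions, a result close to one half of our Proposition 3.2.1. We use none of these results, and we know of no other proof of the whole theorem.

Part 1 states the theorem and the results we quote. These are the standard inputs already used in [0], together with two theorems on unipotent characters, due to Malle [20] and to Cabanes and Späth [13].

In Part 2 the centre is connected. A comparison of two sums of squares transfers $d$-Harish-Chandra series through Jordan decomposition. The only case analysis left is a look at Lusztig's families and at two centralizers in type $\mathbf E_8$. Defect groups are then found by the reduction to type $\mathbf A$ of [10], [11].

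Part 3 contains the Clifford theory, with no discussion of types. As in [0], we count blocks on both sides and use a constituent of multiplicity one, an idea which goes back to Geck [16].

In Part 4 we show that the fusion system of a block is generated by the normalizer of one abelian subgroup and by one subgroup of type $\mathbf A$. Both pieces are visibly the same for $G$ and for $G(s)$. For earlier results on fusion in unipotent blocks see [9]. Part 5 collects three facts on finite groups.

The separate results of [0] for $\ell=2$ are not considered.

## 1. Background. The theorem

### 1.1. Notations

Let $p$ be the characteristic, $d$ the order of $q$ modulo $\ell$, and $E=\{d\ell^i\mid i\ge0\}$. "Block" means "$\ell$-block". We follow [12] for reductive groups, [21] for covering of blocks, and [2] for fusion systems.

Lusztig induction $\mathrm R_L^X$ includes the sign $\epsilon_X\epsilon_L$. The projection $\pi$ on uniform functions commutes with $\mathrm R_L^X$ and ${}^*\mathrm R_L^X$, and preserves the value at $1$. For an $\ell'$-element $x$, the set $\mathcal E_\ell(X^F,x)$ is a union of blocks [7], which form the set $\mathrm{Bl}(X^F,x)$. A block of a disconnected group is *unipotent* if it covers a unipotent block of the identity component.

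The subpairs of a maximal Brauer pair $(D,e_D)$ are written $(P,e_P)$. They define a saturated fusion system on $D$, equivalent to the Brauer category. An *$\ell$-automorphism* (resp. *$\ell'$-automorphism*) of a fusion system is an element of $\ell$-power order (resp. of order prime to $\ell$) in some $\mathrm{Aut}_{\mathcal F}(P)$.

A rational component has *type* $\mathrm a$ if it is isogenous to $\mathrm{SL}_n(\epsilon q^m)$ with $\ell\mid\epsilon q^m-1$. The product of $\mathrm Z^\circ(X)$ and the components of type $\mathrm a$ is $X_{\mathrm a}$. The product of the other components is $X_{\mathrm b}$.

We call $X$ *tame* if $\ell$ satisfies for $X$ the bounds of Theorem 1.4 and neither $\mathsf X(T)/\mathbb Z\Phi$ nor $\mathsf Y(T)/\mathbb Z\Phi^\vee$ has $\ell$-torsion. As $\ell$ is good, tameness passes to the dual group and to root subsystems.

### 1.2. The group $G(s)$

Let $G\subseteq H$ be a regular embedding, and let $t\in H^{*F}$ be a semisimple $\ell'$-element with image $s$. Let $T^*$ be a maximally split torus of $\mathrm C_{H^*}(t)$. Let $(T,\theta)$ in $H$ be dual to $(T^*,t)$, with Weyl group $W$.

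Put $\Phi(t)=\{r\in\Phi\mid r^\vee(t)=1\}$. Let $W(t)\subseteq W(s)$ be the stabilizers of $t$ and $s$ in $W$. Fix an $F$-stable positive system in $\Phi(t)$. Its stabilizer in $W(s)$ is a complement to $W(t)$, which we identify with $\mathrm A_{G^*}(s)=\mathrm C_{G^*}(s)/\mathrm C^\circ_{G^*}(s)$. Its order is prime to $p\ell$.

Let $K=H(t)$ be the pinned group with maximal torus $T$, roots $\Phi(t)$, and the pinned Frobenius that extends $F|_T$. It is dual to $\mathrm C_{H^*}(t)$. Let $\mathrm A_{G^*}(s)$ act by pinned automorphisms, and put
$$K_0=(T\cap G)[K,K],\qquad G(s)=K_0\rtimes \mathrm A_{G^*}(s),\qquad \hat K=K\rtimes \mathrm A_{G^*}(s).$$
Write $A=\mathrm A_{G^*}(s)^F$ and $\Delta=H^F/G^F=K^F/K_0^F$. Then $\hat K^F/K_0^F=\Delta\times A$.

For $w\in W(s)^F$ one has ${}^w\theta=\omega_w\theta$ with $\omega_w\in\mathrm{Irr}(\Delta)$. The map $w\mapsto\omega_w$ identifies $A$ with the stabilizer of $\mathcal E(H^F,t)$ in $\mathrm{Irr}(\Delta)$.

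Every $F$-stable maximal torus of $\mathrm C_{H^*}(t)$ has a dual in $K$ and a dual in $H$. We identify the two, speak of a *common torus*, and use the notations $T,\theta,W,W(s),\omega_w$ for it too. If $M\supseteq T$ is an $F$-stable Levi subgroup of $H$, then $M(t)$ is the Levi subgroup of $K$ with roots $\Phi_M\cap\Phi(t)$.

### 1.3. Results from the literature

**1.3.1. Levi subgroups** ([12], Chapters 13 and 22). *Let $X$ be tame.*

*(a) If $Q$ is an abelian $\ell$-subgroup of $X^F$, then $\mathrm C^\circ_X(Q)$ is an $E$-split Levi subgroup, and its group of rational points is $\mathrm C_{X^F}(Q)$. Any $E$-split Levi subgroup $M$ equals $\mathrm C_X^\circ(\mathrm Z(M)^F_\ell)$.*

*(b) The groups $X^F/X_{\mathrm a}^FX_{\mathrm b}^F$ and $(X_{\mathrm a}\cap X_{\mathrm b})^F$ are abelian $\ell'$-groups. If an $\ell$-element of $X^F$ is not in $X_{\mathrm a}$, its connected centralizer lies in a proper $d$-split Levi subgroup.*

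*(c) If $X=X_{\mathrm a}$, the unipotent $d$-cuspidal pairs are the conjugates of $(T,1)$, with $T$ a diagonal torus. The group $\mathrm N_X(T)^F$ contains a Sylow $\ell$-subgroup of $X^F$.*

**1.3.2. Jordan decomposition** ([18] 4.23, [14] Theorem 7.1). *For groups $X$ with connected centre there are bijections $\Psi_{X,x}\colon\mathcal E(\mathrm C_{X^*}(x)^F,1)\to\mathcal E(X^F,x)$ with the following properties.*

*(i) $\Psi_{X,x}$ sends $\mathrm R_{T^*}^{\mathrm C_{X^*}(x)}1$ to $\mathrm R_{T^*}^X(x)$.*

*(ii) $\Psi_{X,xz}=\hat z\,\Psi_{X,x}$ for $z\in\mathrm Z(X^*)^F$.*

*(iii) $\Psi_{X,x}=\mathrm R_M^X\Psi_{M,x}$ if the Levi subgroup $M^*$ contains $\mathrm C_{X^*}(x)$.*

*(iv) They are compatible with isomorphisms, direct products, and quotients by central tori.*

Unipotent characters do not depend on the centre. For an $\ell$-element $h\in K^{*F}$, the group $\mathrm C_{K^*}(h)=\mathrm C_{H^*}(th)$ is a Levi subgroup of $K^*$. Hence (ii) and (iii) also define $\Psi_{K,h}$. The maps $\Psi_{H,th}\Psi_{K,h}^{-1}$ make up a bijection
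$$J\colon\mathcal E_\ell(K^F,1)\to\mathcal E_\ell(H^F,t).$$
We also write $J$ for the same map between $M(t)$ and $M$. By (i), $J$ preserves central characters on $\mathrm Z(H)^F_\ell$, and
$$(J\gamma)(1)/|H^F|_{p'}=\gamma(1)/|K^F|_{p'}.\tag{1.3.2.1}$$
Let $\rho_M$ be ${}^*\mathrm R_M^H$ followed by projection on $\mathcal E(M^F,t)$. On unipotent characters, (i) gives
$$\pi\,\mathrm R_M^HJ=\pi J\,\mathrm R_{M(t)}^K,\qquad \pi\rho_MJ=\pi J\,{}^*\mathrm R_{M(t)}^K.\tag{1.3.2.2}$$
By (ii) and (iv), for $w\in W(s)^F$ and $\gamma\in\mathcal E_\ell(M(t)^F,1)$,
$${}^w(J\gamma)=\omega_w\,J({}^w\gamma).\tag{1.3.2.3}$$
So $J$ is equivariant for $\Lambda=\mathrm{Irr}(\Delta)_\ell\times A$, where $a\in A$ acts on $\mathrm{Irr}(H^F)$ as multiplication by $\omega_a^{-1}$.

Restriction from $H^F$ to $G^F$, and from $K^F$ to $K_0^F$, is multiplicity free, and the same holds for Levi subgroups [19].

**1.3.3. Unipotent characters.**

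*(a) The sets of constituents of the $\mathrm R_L^X\alpha$, for $(L,\alpha)$ running over the classes of unipotent $d$-cuspidal pairs, partition $\mathcal E(X^F,1)$. The square norm of $\mathrm R_L^X\alpha$ is $|\mathrm N_{X^F}(L,\alpha)/L^F|$* ([6] 3.2). *If $X$ is tame, $\alpha$ has central defect* ([12] 22.16).

*(b) Some constituent of $\mathrm R_L^X\alpha$ has multiplicity $\pm1$ and is fixed by all automorphisms of $(X,F)$ that stabilize $(L,\alpha)$.* It is the image of the trivial character under the bijection of [6] 3.2, which is equivariant by [13] Theorem 3.4.

*(c) If $X$ is reductive, connected or not, a unipotent character of $X^{\circ F}$ extends to its stabilizer in $X^F$.* Indeed, the character comes from the adjoint group of $X^\circ$, and $X^F$ acts on that group through a product of wreath products of automorphism groups of $F$-simple factors. For such a factor the assertion is [20] Theorem 2.4. (For the few non-simple finite groups the outer group is cyclic.)

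*(d) An automorphism of a simple algebraic group that commutes with $F$ moves only unipotent characters which are alone in their family* ([20] Theorem 2.5).

*(e) Suppose $X$ has no component $\mathbf G_2$, $\mathbf F_4$ or $\mathbf E_8$. If $\alpha,\alpha'$ are unipotent and $\pi\alpha,\pi\alpha'$ are proportional, then $\pi\alpha=\pi\alpha'$. For simple $X$ this forces $\alpha=\alpha'$, except for some pairs in types $\mathbf E_6$ and $\mathbf E_7$, called twins.*

To see the first assertion of (e), use [18] 4.23. The projection $\pi$ preserves the span of each family. In a family attached to a $2$-group, all scalar products with almost characters have the same absolute value. In a family attached to $\mathfrak S_3$ they are given, up to signs and a factor $6$, by the rows
$$(1,2,1,\pm3,2),\quad(2,4,2,0,-2),\quad(3,0,-3,\pm3,0),\quad(2,-2,2,0,4),\quad(2,-2,2,0,-2),$$
the last of which occurs twice. So the ratio is $\pm1$, and it is positive because degrees are. The second assertion is in [14] §6.

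**1.3.4. Blocks** ([11] 1.10, 2.5, 2.8, 4.1, 4.2, and 5.2 for $\ell=3$). *Let $X$ be tame.*

*(a) Let $M$ be $E$-split and let $c$ be a block of $M^F$. The constituents of the $\mathrm R_M^X\xi$, for $\xi\in\mathrm{Irr}(c)$ in an $\ell'$-series, lie in one block $\mathrm R_M^Xc$. Moreover $(1,\mathrm R_M^Xc)\le(\mathrm Z(M)^F_\ell,c)$.*

*(b) Let $b_X(L,\lambda)$ be the block containing $\mathrm R_L^X\lambda$. This defines a bijection from the classes of $d$-cuspidal pairs in $\ell'$-series to the blocks of $X^F$. For $d$-split $M\supseteq L$ one has $\mathrm R_M^Xb_M(L,\lambda)=b_X(L,\lambda)$.*

*(c) For an $\ell'$-element $x$, the character $\Psi_{X,x}(\beta)$ is $d$-cuspidal if and only if $\beta$ is $d$-cuspidal and $\mathrm Z^\circ(\mathrm C_{X^*}(x))_{\phi_d}$ is central in $X^*$.*

*(d) Let $h$ be an $\ell$-element, let $X(h)$ be dual to $\mathrm C_{X^*}(h)$, and let $\xi$ belong to an $\ell'$-series and to a block $c$ of $X(h)^F$. Then $\mathrm R_{X(h)}^X(\hat h\xi)$ lies in $\mathrm R_{X(h)}^Xc$.*

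**1.3.5. Linear and unitary groups** ([5] §3). *In $\mathrm{GL}_n(\epsilon q)$ with $\ell\mid q-\epsilon$, the blocks of the centralizer of an $\ell$-subgroup $P$ are labelled, equivariantly, by the classes of semisimple $\ell'$-elements $x$ of that centralizer. For abelian $P$ the label is the Lusztig series. One has $(P,x)\le(P',x')$ if and only if $P\subseteq P'$ and $x,x'$ are conjugate in $\mathrm C(P)$.*

### 1.4. Theorem (Enguehard)

*Let $(G,F)$ be connected reductive over $\mathbb F_q$. Assume the Mackey formula in the $F$-stable reductive subgroups of $G$ and $G^*$. Let $\ell\ne p$ be odd, with $\ell\ge5$ if $G$ has a component of exceptional type or of type ${}^3\mathbf D_4$, and $\ell\ge7$ if it has a component $\mathbf E_8$. Let $H,t,s$ be as in 1.2.*

*(A) The group $G(s)^\circ$ is dual to $\mathrm C^\circ_{G^*}(s)$. The quotient $G(s)/G(s)^\circ$ is isomorphic to $\mathrm A_{G^*}(s)$, and acts on the root datum of $G(s)^\circ$ dually to its action on that of $\mathrm C^\circ_{G^*}(s)$.*

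*(B) There are bijections*
$$\mathcal B_{H,t}\colon\mathrm{Bl}(H(t)^F,1)\to\mathrm{Bl}(H^F,t),\qquad\mathcal B_{G,s}\colon\mathrm{Bl}(G(s)^F,1)\to\mathrm{Bl}(G^F,s)$$
*with the following properties.*

*(B.1) For a suitable family $\Psi$ as in 1.3.2, every unipotent block $c$ of $H(t)^F$ and every $\ell$-element $h\in\mathrm C_{H^*}(t)^F$,*
$$\Psi_{H,th}\Psi_{H(t),h}^{-1}\big(\mathrm{Irr}(c)\cap\mathcal E(H(t)^F,h)\big)=\mathrm{Irr}(\mathcal B_{H,t}(c))\cap\mathcal E(H^F,th).$$

*(B.2) Let $c$ restrict to the block $b_0$ of $G(s)^{\circ F}$, and let $b\in\mathrm{Bl}(G(s)^F,1)$. Then $\mathcal B_{H,t}(c)$ covers $\mathcal B_{G,s}(b)$ if and only if $b$ covers $b_0$.*

*(B.3) There is a height preserving bijection $\Psi_b\colon\mathrm{Irr}(b)\to\mathrm{Irr}(\mathcal B_{G,s}(b))$ such that $\Psi_b(\zeta)(1)\,|G(s)^F|_{p'}=\zeta(1)\,|G^F|_{p'}$.*

*(B.4) The blocks $b$ and $\mathcal B_{G,s}(b)$ have isomorphic defect groups and equivalent Brauer categories.*

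The family in (B.1) is that of Digne and Michel, up to exchanges of twins in type $\mathbf E_8$. A freedom of this kind is also needed in [0], 2.2.8. The Mackey hypothesis holds whenever $q>2$ [4].

*Proof.* Assertion (A) holds by construction.

Choose $H_1\to H$ with kernel a central torus $Z_1$ and with $[H_1,H_1]$ simply connected. Let $G_1$ be the inverse image of $G$. The Mackey hypothesis passes to $H$, $G_1$ and $H_1$, since it reduces to unipotently supported functions on connected centralizers [4].

The finite groups attached to $(G,H)$ are the quotients by $Z_1^F$ of those attached to $(G_1,H_1)$. Their blocks correspond, and fusion systems pass to the quotient by $(Z_1^F)_\ell$. Our bijections of characters will preserve central characters on $\mathrm Z(G)^F_\ell$, and our isomorphisms of defect groups will be the identity on that subgroup.

So we may assume, **from now on, that $[H,H]$ is simply connected**. Then $H$, $K$ and their Levi subgroups are tame. Assertion (B.1) is Proposition 2.3.1. Assertions (B.2) and (B.3) are Proposition 3.3.1, and (B.4) is Proposition 4.3.1. ∎

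## 2. Characters and defect groups when the centre is connected

### 2.1. Cuspidal pairs

Let $(L(t),\alpha)$ be a unipotent $d$-cuspidal pair of $K$. Let $T$ be a common torus that is maximally split in $L(t)$. Put
$$L=\mathrm C_H(\mathrm Z^\circ(L(t))_{\phi_d}),\qquad\lambda=J\alpha.$$
The centres of $L$ and $L(t)$ have the same $\phi_d$-part. By 1.3.4 (c), these $(L,\lambda)$ are, up to conjugacy, the $d$-cuspidal pairs of $H$ in series $t$.

Fix an $F$-stable positive system of roots of $L(t)$. Let $V$ be the subgroup of $W(s)^F$ that stabilizes this system and $\alpha$, and put $V^\circ=V\cap W(t)$. Thus $V\cong\mathrm N_{\hat K^F}(L(t),\alpha)/L(t)^F$. In each finite group considered, $\dot V$ denotes the inverse image of $V$ in the normalizer of $T$.

**2.1.1. Lemma.** *(a) The map $(L(t),\alpha)\mapsto(L,\lambda)$ is bijective on conjugacy classes. The group $W_L=\mathrm N_{K^F}(L(t))/L(t)^F$ is isomorphic to $\mathrm N_{H^F}(L,\mathcal E(L^F,t))/L^F$, compatibly with $J$.*

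*(b) Let $M\supseteq T$ be an $F$-stable Levi subgroup of $H$, normalized by $V$, with $M(t)=L(t)$. Let $\mu=J\alpha\in\mathrm{Irr}(M^F)$, $g\in\mathrm N_{H^F}(M)$ and $\omega\in\mathrm{Irr}(\Delta)$. Then ${}^g\mu=\omega\mu$ if and only if $g\in M^F\dot w$ for some $w\in V$ with $\omega_w=\omega$.*

*Proof.* In a Lusztig series of $M^F$, the maximally split pairs $(T',\theta')$ form one $M^F$-class. Suppose $g$ sends $\mathcal E(M^F,t)$ to $\omega\mathcal E(M^F,t)$. After multiplication by an element of $M^F$, it sends $(T,\theta)$ to $(T,\omega\theta)$ and preserves the positive system. Its image $w$ then lies in $W(s)^F$, and $\omega_w=\omega$. Now (1.3.2.3) gives (b), and with $\omega=1$ it gives the isomorphism in (a). The same correction, applied to an element conjugating two pairs, gives the bijection. ∎

In Parts 2 to 4 we write
$$b=b_K(L(t),\alpha),\qquad B=b_H(L,\lambda),\qquad\mathcal B_{H,t}(b)=B.$$
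By 1.3.4 (b) and (1.3.2.3), $\mathcal B_{H,t}$ is an $A$-equivariant bijection.

If $H_i$ are the $F$-simple components of $[H,H]$, then $H$ is the quotient of $\prod_i\mathrm Z(H)H_i$ by a central torus. By 1.3.2 (iv), the next two propositions may be checked on each $\mathrm Z(H)H_i$ separately.

### 2.2. Harish-Chandra series

**2.2.1. Proposition.** *After exchanging some twins in type $\mathbf E_8$, one has $\mathrm R_L^HJ\alpha=J\,\mathrm R_{L(t)}^K\alpha$ for all unipotent $d$-cuspidal pairs $(L(t),\alpha)$.*

*Proof.* (a) *A sum of squares.* Let $\chi\in\mathrm{Irr}(B)\cap\mathcal E(H^F,t)$. By 1.3.4 (a) and (b), ${}^*\mathrm R_M^H\chi=0$ for every $d$-split $M$ that contains no conjugate of $L$. For the same reason all constituents of ${}^*\mathrm R_L^H\chi$ are conjugate to $\lambda$. Hence
$$\rho_L\chi=m_\chi\sum_{w\in W_L/W_{L,\alpha}}{}^w\lambda,\qquad m_\chi=\langle\chi,\mathrm R_L^H\lambda\rangle,\qquad\sum_\chi m_\chi^2=|W_{L,\alpha}|,$$
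the last equality by the Mackey formula. The same statements hold in $K$.

Fix $L(t)$ and let $\alpha'$ run over its $d$-cuspidal unipotent characters. Let $\mathcal Y$ be the set of constituents of the $\mathrm R_{L(t)}^K\alpha'$, and $\mathcal X$ that of the $\mathrm R_L^HJ\alpha'$. With $u=|L^F|_{p'}/|L(t)^F|_{p'}$, we obtain
$$\sum_{\chi\in\mathcal X}(\rho_L\chi)(1)^2=u^2\,|W_L|\sum_{\alpha'}\alpha'(1)^2=u^2\sum_{\gamma\in\mathcal Y}({}^*\mathrm R_{L(t)}^K\gamma)(1)^2.\tag{2.2.1.1}$$
All terms are positive. Moreover (1.3.2.2) gives $(\rho_LJ\gamma)(1)=u\,({}^*\mathrm R_{L(t)}^K\gamma)(1)$ for every unipotent $\gamma$.

Let $J\gamma\in\mathcal X$. By 1.3.3 (a), $\gamma$ occurs in some $\mathrm R_{L'(t)}^K\alpha''$ with $(L'(t),\alpha'')$ $d$-cuspidal. As ${}^*\mathrm R_{L(t)}^K\gamma\ne0$, the group $L(t)$ contains a conjugate of $L'(t)$. As $\rho_{L'}J\gamma\ne0$, the group $L'$ contains a conjugate of $L$. Comparing the dimensions of the $\phi_d$-parts of the centres, we see that $L(t)$ and $L'(t)$ are conjugate. So $\mathcal X\subseteq J\mathcal Y$, and (2.2.1.1) forces $\mathcal X=J\mathcal Y$.

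(b) *Multiplicities.* Assume $[H,H]$ is $F$-simple. If $\mathrm C_{H^*}(t)$ is a Levi subgroup, then $J=\mathrm R_K^H(\hat t\,\cdot)$ by 1.3.2, and likewise for $L$. The formula then follows from transitivity.

Otherwise the components of $K$ have types $\mathbf A$ to $\mathbf D$, unless $H$ has type $\mathbf E_8$ and $K$ has type $\mathbf E_6\mathbf A_2$ or $\mathbf E_7\mathbf A_1$.

Let $\gamma$ occur in $\mathrm R_{L(t)}^K\alpha$ with multiplicity $a\neq0$. By (a), $J\gamma$ occurs in some $\mathrm R_L^HJ\alpha'$ with multiplicity $m\ne0$. By (1.3.2.2), the $W_L$-orbit sums satisfy
$$a\sum\pi({}^w\alpha)=m\sum\pi({}^w\alpha').$$
In each simple component of $K$, the group $L(t)$ has at most one component not of type $\mathbf A$. So by 1.3.3 (d), distinct conjugates of $\alpha$ lie in distinct families, and likewise for $\alpha'$. After conjugating $\alpha'$ we get $a\pi\alpha=m\pi\alpha'$. By 1.3.3 (e), $a=m$, and $\alpha'$ is $\alpha$ or a twin of it. If $\alpha$ has no twin, the formula follows, because both sides have the same norm.

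(c) *Twins.* Suppose $\alpha$ has a twin $\alpha'$. We are then in one of the two cases of type $\mathbf E_8$. The constituents of $\mathrm R_{L(t)}^K\alpha$ lie in distinct families. This is clear if $L(t)$ contains the exceptional component of $K$. Otherwise one induces from $\mathbf E_6$ or ${}^2\mathbf E_6$ to $\mathbf E_7$, and gets one constituent in each of the two $\mathfrak S_3$-families ([6], Table 2). The same holds for $\alpha'$.

In each family that occurs, the components of $\mathrm R_{L(t)}^K\alpha$ and $\mathrm R_{L(t)}^K\alpha'$ have the same uniform projection. So they are $a\gamma$ and $a\gamma'$, with $\gamma,\gamma'$ twins. By (a) and (b), the component of $J^{-1}\mathrm R_L^H\lambda$ in that family is $0$, $a\gamma$, $a\gamma'$ or $a\gamma+a\gamma'$. Its uniform projection is $a\pi\gamma$, so it is $a\gamma$ or $a\gamma'$. In the second case we exchange the images of $\gamma$ and $\gamma'$. ∎

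These exchanges are dictated by the formula. They concern only direct factors of type $\mathbf E_8$, and leave the cuspidal pairs unchanged. We propagate them by 1.3.2 (ii)–(iv). All of 1.3.2 remains valid, and $J$ denotes the corrected map from now on.

### 2.3. The characters of a block

**2.3.1. Proposition.** *$J$ maps $\mathrm{Irr}(b)$ onto $\mathrm{Irr}(B)$. In particular $b$ and $B$ have the same defect.*

*Proof.* We use induction on the semisimple rank and assume $[H,H]$ is $F$-simple. Let $\gamma\in\mathrm{Irr}(b)\cap\mathcal E(K^F,h)$. It is enough to show that $J\gamma\in\mathrm{Irr}(B)$.

If $H=H_{\mathrm a}$, there is a single block on each side, by 1.3.1 (c).

If $h$ is central in $H^*$, multiplication by $\hat h$ preserves blocks. We may then take $h=1$ and apply 2.2.1.

Otherwise $\mathrm C_{H^*}(h)$ lies in a proper $d$-split Levi subgroup $M^*$, by 1.3.1 (b). Then $\gamma=\mathrm R_{M(t)}^K\gamma_1$ and $J\gamma=\mathrm R_M^HJ\gamma_1$ for some $\gamma_1\in\mathcal E(M(t)^F,h)$. By induction, $\gamma_1$ and $J\gamma_1$ lie in blocks given by corresponding cuspidal pairs. By 1.3.4 (b) and (d), the same pairs give the blocks of $\gamma$ and $J\gamma$.

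The last assertion follows from (1.3.2.1). ∎

### 2.4. Defect groups

This section applies to $(H,t)$, to $(K,1)$ with $J$ the identity, and to their $d$-split Levi subgroups. We write it for $(H,t)$. Put
$$Z=\mathrm Z(L(t))^F_\ell,\qquad M=\mathrm C^\circ_H(Z),\qquad\mu=J\alpha\in\mathrm{Irr}(M^F).$$
Then $M\subseteq L$, $M(t)=L(t)$, $\mathrm Z(M)^F_\ell=Z$ and $\mathrm R_M^L\mu=\lambda$. Let $e_Z$ be the block of $\mu$.

**2.4.1. Lemma.** *The block $e_Z$ has defect group $Z$ and canonical character $\mu$, and $(1,B)\le(Z,e_Z)$. Moreover $M^F=Z\times C$, where $C$ is normalized by $\mathrm N_{H^F}(M)$.*

*Proof.* The first sentence follows from 1.3.3 (a), (1.3.2.1) and 1.3.4 (a).

The group $M^F/[M,M]^F$ has $|Z|$ characters $\eta$ of $\ell$-power order. The $\eta\mu$ lie in $e_Z$ and in distinct series. The characters of a block with central defect group $Z$ are determined by their central characters on $Z$. So $\eta\mapsto\eta|_Z$ is bijective, and we take $C=\bigcap\ker\eta$. ∎

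**2.4.2. Lemma.** *Suppose $H=H_{\mathrm a}$, and view $H(t)$ as a Levi subgroup of $H$. Let $D$ be a Sylow $\ell$-subgroup of $H(t)^F$. The block in series $t$ has a maximal pair $(D,e_D)$ with fusion system $\mathcal F_D(H(t)^F)$, such that $e_P$ is in series $t$ for abelian $P\subseteq D$.*

*Proof.* For $t=1$ this is Brauer's third main theorem. For products of linear and unitary groups it is immediate from 1.3.5.

In general, let $\Gamma$ be such a product with the same adjoint group as $H$, and put $H'=H\times_{H_{\rm ad}}\Gamma$. Both projections of $H'$ have tori as kernels. The group $H'$ embeds in $\Gamma\times H'/[H',H']$, whose group of rational points is the product of $H'^F$ and a central subgroup. So the statement holds in $H'^F$. It passes to the central quotient $H^F$. Indeed the kernel meets $[H',H']$ trivially, so centralizers map onto centralizers. ∎

Call a $d$-split Levi subgroup $N\supseteq L$ *adapted* if $Z\subseteq N_{\mathrm a}$. In that case let $S$ be the subgroup generated by the root subgroups for $\Phi(t)\cap\Phi_{N_{\mathrm a}}$. All its components have type $\mathrm a$.

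**2.4.3. Proposition.** *(a) There is an adapted $N$ such that $b_N(L,\lambda)$ has the same defect as $B$.*

*(b) Let $N$ be adapted, and let $D$ be a Sylow $\ell$-subgroup of $\mathrm N_{ZS^F}(T)$. Then $b_N(L,\lambda)$ has a maximal pair $(D,e_D)\ge(Z,e_Z)$. Its fusion system has the same $\ell$-automorphisms as $\mathcal F_D(ZS^F)$.*

*(c) Every abelian normal subgroup of $D$ lies in $Z$.*

*Proof.* For a self-centralizing pair $(P,e_P)$, let $N_P$ be the smallest $d$-split Levi subgroup containing $\mathrm C_H^\circ(\mathrm Z(P))$, and put $Q_P=\mathrm Z(N_P)^F_\ell$. This is a central $\ell$-subgroup of $\mathrm C_{H^F}(P)$. So it lies in the defect group of $e_P$:
$$Q_P\subseteq\mathrm Z(P).\tag{2.4.3.1}$$

(a) Take a maximal pair $(D,e_D)$ of $B$, and put $N=N_D$. The block $e_{Q_D}$ of $N^F$ has defect group $D$. By 1.3.4 it is $b_N(L,\lambda)$, after conjugation. The minimality of $N$ and 1.3.1 (b) give $\mathrm Z(D)\subseteq N_{\mathrm a}$. But $D$ is the direct product of defect groups of blocks of $N_{\mathrm a}^F$ and $N_{\mathrm b}^F$, so $D\subseteq N_{\mathrm a}$. A conjugate of $Z$ under $N^F$ lies in $D$. Hence $N$ is adapted.

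(b) Since $Z\subseteq N_{\mathrm a}$, we have $N_{\mathrm b}\subseteq M$, and $\mu$ covers a block of defect zero of $N_{\mathrm b}^F$. Put $N_{\mathrm a}(t)=(T\cap N_{\mathrm a})S$. By 1.3.1 (c), $L(t)\cap N_{\mathrm a}(t)$ is a diagonal torus, namely $T\cap N_{\mathrm a}$. Hence $Z=(T\cap N_{\mathrm a})^F_\ell$. The group $ZS^F$ is normal of index prime to $\ell$ in $N_{\mathrm a}(t)^F$, and $D$ is a Sylow subgroup of both.

By 2.4.2, a block of $N_{\mathrm a}^FN_{\mathrm b}^F$ has a maximal pair on $D$ with fusion system $\mathcal F_D(N_{\mathrm a}(t)^F)$, whose subpair on $Z$ is covered by $e_Z$. Now apply Lemma 5.1 to $N_{\mathrm a}^FN_{\mathrm b}^F\lhd N^F$.

(c) This argument is Cabanes's [8]. An element $x\in D\setminus Z$ acts on some component $\mathrm{SL}_n(\epsilon q^m)$ of $S$ by a permutation with a cycle $(1\,2\,3\cdots)$. By tameness, some $z\in Z$ acts on $S$ as the matrix $\mathrm{diag}(\zeta,1,\dots,1)$ of that component, with $\zeta$ of order $\ell$. Then $[z,x]$ is the image of $\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)$. By tameness again, it does not commute with $x$. So the normal closure of $x$ is not abelian. ∎

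In any finite group, call a pair $(Z,e)$ *basic* if it lies in a maximal pair $(D,e_D)$ such that $Z$ is the largest abelian normal subgroup of $D$. Since maximal pairs are conjugate, **two basic pairs of the same block are conjugate**. By 2.4.3, the pair $(Z,e_Z)$ is basic for $B$, and likewise for $b$.

## 3. Clifford theory for $G^F$ and $G(s)^F$

### 3.1. Extension of characters

**3.1.1. Proposition.** *Every $\gamma\in\mathcal E_\ell(K^F,1)$ extends to $K^F\rtimes A_\gamma$.*

*Proof.* Write $\gamma=\mathrm R_{K(h)}^K(\hat h\beta)$ with $\beta$ unipotent. Let $I$ be the stabilizer of $(K(h),\hat h,\beta)$ in $\hat K^F$. Since $\mathrm C_{K^*}(h)$ is connected, $I/K(h)^F\cong A_\gamma$. The character $\hat h$ extends to $I$ by coprimality, and $\beta$ extends by 1.3.3 (c).

Let $\mathsf X=\mathrm{Hom}(K(h),\mathbb G_m)$. The element $h$ lies in $\mathsf X\otimes\mathbb Q_\ell/\mathbb Z_\ell$ and is fixed by the $\ell'$-group $A_\gamma$. So it lies in $\mathsf X^I\otimes\mathbb Q_\ell/\mathbb Z_\ell$. Hence no coroot outside $K(h)$ vanishes on $\mathsf X^I$. A generic element of $\mathsf X^I$ therefore defines an $I$-stable parabolic subgroup with Levi complement $K(h)$.

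Thus $I$ acts on the Deligne–Lusztig variety (as in [15] and [3]). An extension of $\hat h\beta$ then induces a virtual character of $K^FI$ whose restriction to $K^F$ is $\gamma$. As $A_\gamma$ is abelian, all irreducible characters of $K^FI$ above $\gamma$ restrict to the same multiple of $\gamma$. That multiple must be $1$. ∎

### 3.2. The number of blocks

Let $G^+\subseteq H^F$ and $K_0^+\subseteq K^F$ be the inverse images of $\Delta_\ell$, and put $G(s)^+=K_0^+\rtimes A$.

Unipotent characters of $K^F$ restrict irreducibly to $K_0^F$, and $\mathrm{Irr}(\Delta)_\ell$ fixes every block. So the unipotent blocks of $K^F$, $K_0^+$ and $K_0^F$ correspond bijectively. Let $b_0$ be the block of $K_0^F$ under $b$.

Put $V_0=\mathrm C_V(Z)$ and $n=|V_0|$. Since $\mathrm C_{K^F}(Z)=L(t)^F$, we have $V_0\cap V^\circ=1$. So $V_0$ embeds in $A$.

**3.2.1. Proposition.** *The block $B$ covers exactly $n$ blocks of $G^F$, and they are $G^+$-stable. The block $b_0$ is covered by exactly $n$ blocks of $G(s)^F$, and they are $G(s)^+$-stable.*

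*Let $Y$ be $G^+$ (resp. $G(s)^+$). Let $e$ be a block of $\mathrm C_Y(Z)$ covered by $e_Z$ (resp. lying above the restriction of $\alpha$). Then $\mathrm N_Y(Z,e)=\mathrm C_Y(Z)\dot V$.*

*Proof.* (a) *Stability.* A character in $\mathrm{Irr}(B)\cap\mathcal E(H^F,t)$ has a number of constituents on $G^F$ that divides $|A|$. So the blocks under $B$ form a $\Delta$-orbit of size prime to $\ell$, and $\Delta_\ell$ fixes each of them.

The blocks above $b_0$ form an orbit under $\mathrm{Irr}(A)$. The $\ell$-group $G(s)^+/G(s)^F$ commutes with that action, so it fixes each of them. We may therefore count blocks in $G^+$ and $G(s)^+$.

(b) *The group $G^+$.* By 2.1.1 (b), the stabilizer of $\mu$ in $\mathrm{Irr}(\Delta)$ is isomorphic to $V_0$. So the restriction of $\mu$ to $(M\cap G)^F$ is a sum $\nu=\nu_1+\dots+\nu_n$ of distinct irreducible characters.

The group $\mathrm N_{G^F}(M,\nu)$ permutes the $\nu_i$ and commutes with the transitive action of $\Delta$. So its orbits have a common size $k$. The virtual character $\mathrm R_{M\cap G}^G\nu_i$ is constant on each orbit. Hence $k$ divides every multiplicity in
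$$\mathrm R_{M\cap G}^G\nu=\mathrm{Res}_{G^F}\mathrm R_L^H\lambda=\mathrm{Res}_{G^F}J\,\mathrm R_{L(t)}^K\alpha.$$

Let $\gamma$ be given by 1.3.3 (b), and let $\chi_0$ be a constituent of $\mathrm{Res}_{G^F}J\gamma$. The characters of $\mathcal E(H^F,t)$ above $\chi_0$ are the $J({}^a\gamma)$ with $a\in A$. If ${}^a\gamma$ occurs in $\mathrm R_{L(t)}^K\alpha$, then $a$ stabilizes the class of $(L(t),\alpha)$, so ${}^a\gamma=\gamma$. Thus $\chi_0$ has multiplicity $\pm1$, and $k=1$.

As $n$ is prime to $\ell$, the restriction of $\mu$ to $\mathrm C_{G^+}(Z)$ is $\mu_1+\dots+\mu_n$, where $\mu_i$ extends $\nu_i$. The $\mu_i$ are the canonical characters of the blocks $e_i$ covered by $e_Z$. Since $k=1$, the group $\dot V$ fixes each $\mu_i$. By 2.1.1 (b), an element of $G^+$ that sends $(Z,e_i)$ to $(Z,e_j)$ lies in $\mathrm C_{G^+}(Z)\dot V$, and so $i=j$.

By Lemma 5.1 and the equality $H^F=G^+M^F$, the $(Z,e_i)$ are basic, and they belong to exactly the blocks covered by $B$. As they are pairwise non-conjugate, there are $n$ such blocks.

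(c) *The group $G(s)^+$.* Put $C=\mathrm C_{G(s)^+}(Z)$ and $C^\circ=L(t)^F\cap K_0^+$. We view $\alpha$ as a character of $C^\circ$. Then $C_\alpha/C^\circ\cong V_0$.

By 1.3.3 (c), $\alpha$ extends to $C^\circ\dot V$. Also $\dot V$ acts trivially on $C_\alpha/C^\circ\subseteq A$. So $\alpha$ has $n$ extensions to $C_\alpha$, each fixed by $\dot V$. Induced to $C$, they are the canonical characters of the blocks $e_1,\dots,e_n$ above $\alpha$.

An element that sends $(Z,e_i)$ to $(Z,e_j)$ lies in $C\dot V$, and so $i=j$. By Lemma 5.1 these pairs are basic and belong to exactly the blocks above $b_0$. We conclude as in (b). ∎

### 3.3. The bijections

Every block of $G^F$ in series $s$ is covered by exactly one $A$-orbit of blocks of $H^F$ in series $t$. Every unipotent block of $G(s)^F$ covers exactly one $A$-orbit of blocks $b_0$.

For each orbit, choose any bijection from the $n$ blocks above $b_0$ to the $n$ blocks under $B$. This defines $\mathcal B_{G,s}$. The $n$ blocks under $B$ are $H^F$-conjugate, and the $n$ blocks above $b_0$ differ by linear characters. So the choice affects nothing below.

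**3.3.1. Proposition.** *The map $\mathcal B_{G,s}$ satisfies (B.2) and (B.3), and $\Psi_b$ may be chosen to preserve central characters on $\mathrm Z(G)^F_\ell$.*

*Proof.* Assertion (B.2) holds by construction.

Let $\gamma\in\mathrm{Irr}(b)$. Its stabilizer is $\Lambda_\gamma=\Lambda'\times A_\gamma$, with $\Lambda'\subseteq\mathrm{Irr}(\Delta)_\ell$, and it is also the stabilizer of $J\gamma$. The characters of $G^F$ under the $\Lambda$-orbit of $J\gamma$ are $|\Lambda_\gamma|$ in number. Each has degree $(J\gamma)(1)/|\Lambda_\gamma|$.

On $K_0^F$, the character $\gamma$ has $|\Lambda'|$ constituents, permuted transitively by $\Delta_\ell$. The $\ell'$-group $A_\gamma$ commutes with that action, so it fixes each of them. An element of $A$ that sends one of them to another sends $\gamma$ into $\mathrm{Irr}(\Delta)_\ell\,\gamma$. By coprimality it lies in $A_\gamma$.

Each constituent has multiplicity one in the extension of $\gamma$ given by 3.1.1, so it extends to $K_0^F\rtimes A_\gamma$. Above these constituents there are therefore $|\Lambda'|\,|A_\gamma|=|\Lambda_\gamma|$ characters of $G(s)^F$. Each has degree $\gamma(1)|A|/|\Lambda_\gamma|$.

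We have $|H^F|/|K^F|=|G^F|/|K_0^F|$. So by (1.3.2.1) the ratio of the two degrees is $|G^F|_{p'}/|G(s)^F|_{p'}$. The central characters on $\mathrm Z(G)^F_\ell$ agree.

Now sum over the $\Lambda$-orbits that meet $\mathrm{Irr}(b)$, and use 2.3.1. We obtain a bijection with these two properties from the characters of the $n$ blocks above $b_0$ to those of the $n$ blocks under $B$. On each side the $n$ blocks have the same list of degrees and central characters. Dividing by $n$ gives $\Psi_b$. It preserves the defect of each character, hence its height. ∎

## 4. Brauer categories

Choose $N$ as in 2.4.3 (a). Then $N(t)$ is adapted in $K$. By 2.3.1, applied to $H$ and to $N$, the block $b_{N(t)}(L(t),\alpha)$ has the same defect as $b$.

The group $N_{\mathrm b}(t)$ lies in $L(t)$, so it has no component of type $\mathrm a$, by 1.3.1 (c). Hence $N$ and $N(t)$ give subgroups $S_H\subseteq H$ and $S_K\subseteq K$ with the same roots. Let $W_S$ be their common Weyl group.

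### 4.1. Generators

**4.1.1. Proposition.** *Let $\mathcal F$ be the fusion system of $B$, or of $b$, on the pair $(D,e_D)$ of 2.4.3 (b). Then $\mathcal F$ is generated by $\mathrm N_{\mathcal F}(Z)$ and the $\ell$-automorphisms of $\mathcal F_D(ZS^F)$.*

*Proof.* We write the proof for $B$. Put $Q_0=\mathrm Z(N)^F_\ell\subseteq\mathrm Z(D)$. Then $\mathrm C_{\mathcal F}(Q_0)$ is the fusion system of $b_N(L,\lambda)$. By 2.4.3 (b), (c) and 5.3, it is enough to show that $\mathcal F$ equals the subsystem $\mathcal G$ generated by $\mathrm N_{\mathcal F}(Z)$ and $\mathrm C_{\mathcal F}(Q_0)$.

Suppose not, and take a centric subgroup $P$ of maximal order with $\mathrm{Aut}_{\mathcal F}(P)\not\subseteq\mathcal G$. By Alperin's theorem, all $\mathcal F$-conjugates of $P$ are $\mathcal G$-conjugate. So we may replace $P$ by any of them.

Let $Q=Q_P\subseteq\mathrm Z(P)$, as in (2.4.3.1). It is stable under $\mathrm{Aut}_{\mathcal F}(P)$. It contains $Q_0$, because $Q_0\subseteq\mathrm Z(D)\subseteq\mathrm Z(P)$ implies $N_P\subseteq N$. We may assume that $Q$ is fully centralized. Then $U=\mathrm C_D(Q)$ contains $P$ and is a defect group of the block $e_Q$ of $N_P^F$.

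Suppose $U\ne P$, and let $\varphi\in\mathrm{Aut}_{\mathcal F}(P)$. By the extension axiom, $\varphi|_Q$ extends to some $\psi\in\mathrm{Aut}_{\mathcal F}(U)$. By maximality, $\psi$ lies in $\mathcal G$. The morphism $\psi^{-1}\varphi$ is the identity on $Q_0$. Hence $\varphi\in\mathcal G$, a contradiction.

Suppose $U=P$. By 1.3.4, the block $e_Q$ is given by a conjugate of $(L,\lambda)$. By 2.4.3, applied in $N_P$, the largest abelian normal subgroup $Z'$ of $P$ is $\mathcal F$-conjugate to $Z$. As $Z$ is normal in $D$, some morphism $\mathrm N_D(Z')\to D$ sends $Z'$ to $Z$. So we may assume $Z'=Z$. Then $\mathrm{Aut}_{\mathcal F}(P)\subseteq\mathrm N_{\mathcal F}(Z)$, again a contradiction. ∎

### 4.2. The normalizer of the torus

Write $T=T_\ell\times T_{\ell'}$. The Lang map is surjective on each factor.

**4.2.1. Lemma.** *There are $F$-equivariant epimorphisms*
$$\kappa\colon\mathrm N_H(T)\to T_\ell\rtimes W,\qquad\kappa\colon\mathrm N_{\hat K}(T)\to T_\ell\rtimes W(s),$$
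*with kernel $T_{\ell'}$, which are the identity on $T_\ell$ and lift the natural maps to the Weyl groups. They send $\mathrm N_S(T)$ onto $(T\cap S)_\ell\rtimes W_S$. There is an $F$-equivariant isomorphism $\iota\colon TS_K\to TS_H$, equal to the identity on $T$, such that $\kappa\iota=\kappa$ on the normalizer of $T$.*

*Proof.* We first show that $\mathrm H^1(W',T_\ell)=0$ for the Weyl group $W'$ of any root subsystem (compare [1]). Let $c$ be a cocycle. For a simple root $r$, the reflection $s_r$ inverts $c(s_r)$. As $\ell$ is odd, $c(s_r)=r^\vee(u_r)$ with $u_r$ an $\ell$-element. Choose $\tau\in T_\ell$ with $r(\tau)=u_r$ for all simple $r$. Then $c$ is the coboundary of $\tau$, since the two agree on generators. It follows that $\mathrm H^1(W(s),T_\ell)=0$ too, because $W(t)$ has index prime to $\ell$.

The Tits group [24] is an extension of the Weyl group by a $2$-subgroup of $T$, and it is stable under pinned automorphisms. So in each normalizer, taken modulo $T_{\ell'}$, the group $T_\ell$ has complements. They form one $T_\ell$-orbit, and by Lang's theorem one of them is $F$-stable. This gives $\kappa$. The group $\kappa(\mathrm N_S(T))$ contains a complement to $T_\ell$ in $T_\ell\rtimes W_S$ and is normalized by $T_\ell$. So it contains $W_S$.

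The groups $TS_K$ and $TS_H$ have the same root datum, with the same action of $F$. The isomorphism theorem and Lang's theorem give an $F$-equivariant isomorphism $\iota$ which is the identity on $T$. As $\mathrm H^1(W_S,T_\ell)=0$, the maps $\kappa\iota$ and $\kappa$ differ by conjugation by some $\tau\in T_\ell$. Both commute with $F$, so $\tau^{-1}F(\tau)$ is fixed by $W_S$. As $\ell$ is odd, that element is central in $TS$. So conjugation by $\tau$ commutes with $F$, and we use it to correct $\iota$. ∎

### 4.3. The isomorphism

Choose a Sylow $\ell$-subgroup $D$ of $\mathrm N_{ZS_K^F}(T)$. By 2.4.3, $D$ is a defect group of $b$ and $\iota(D)$ is a defect group of $B$. We identify the two by $\iota$. The group $W_S^F$ fixes the roots of $L(t)$ and the character $\alpha$, so $\kappa(D)\subseteq Z\rtimes V^\circ$.

**4.3.1. Proposition.** *The map $\iota$ induces an isomorphism between the fusion systems of a block of $G(s)^F$ above $b_0$ and of a block of $G^F$ under $B$. It is the identity on $\mathrm Z(G)^F_\ell$.*

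*Proof.* Start from the maximal pairs of 2.4.3 (b) in $H^F$ and $K^F$. Lemma 5.1 gives maximal pairs on $D$ in $G^+$ and, through $K_0^+$, in $G(s)^+$. Let $Y$ be one of $H^F$, $K^F$, $G^+$, $G(s)^+$. Let $\mathcal F_Y$ be its fusion system on $D$, and $(Z,e)$ its subpair on $Z$.

(a) *The normalizer of $Z$.* Put $V_Y=V^\circ$ for $H^F$ and $K^F$, and $V_Y=V$ for $G^+$ and $G(s)^+$. Let $\Gamma$ be the inverse image of $Z\rtimes V_Y$ under $\kappa$ in $\mathrm N_Y(T)$. By 2.1.1 (b) and 3.2.1,
$$\mathrm N_Y(Z,e)=\mathrm C_Y(Z)\Gamma.$$
The decomposition in 2.4.1 survives passage to subgroups and extensions of index prime to $\ell$. So $\mathrm C_Y(Z)=Z\times C$, with $C$ normal in $\mathrm N_Y(Z,e)$.

The group $\mathrm C_\Gamma(Z)$ is the product of $Z$ and an $\ell'$-group, and the latter is $\Gamma\cap C$. So $\kappa$ induces an isomorphism
$$\mathrm N_Y(Z,e)/C\cong Z\rtimes\bar V_Y,$$
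where $\bar V_Y$ is the image of $V_Y$ in $\mathrm{Aut}(Z)$. By Lemma 5.2, $\kappa$ identifies $\mathrm N_{\mathcal F_Y}(Z)$ with the fusion system of $Z\rtimes\bar V_Y$. Since $\kappa\iota=\kappa$, these normalizers agree for $H^F$ and $K^F$. They also agree for $G^+$ and $G(s)^+$.

(b) *The groups $H^F$ and $K^F$.* We have $\iota(ZS_K^F)=ZS_H^F$. So (a) and 4.1.1 give $\mathcal F_{H^F}=\mathcal F_{K^F}$.

(c) *The groups $G^+$ and $G(s)^+$.* By (b) and Lemma 5.1, their fusion systems have the same $\ell$-automorphisms. By (a) and 2.4.3 (c), they have the same automorphisms of $D$. By 5.3 they are equal.

(d) *The groups $G^F$ and $G(s)^F$.* These are normal of $\ell$-power index in $G^+$ and $G(s)^+$, and their blocks are stable by 3.2.1. So their defect groups are the intersections with $D$. On both sides this intersection is $D_0=(Z\cap G)(D\cap S)$.

On each side, choose a pair on $D_0$ that is covered by the subpair on $D_0$. It is maximal. By (c) and Lemma 5.1, the two fusion systems on $D_0$ have the same $\ell'$-automorphisms. By 5.3 they are equal. ∎

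This completes the proof of Theorem 1.4.

## 5. Appendix

**5.1. Lemma.** *Let $Y\lhd X$ be finite groups with $X/Y$ abelian, and let $D$ be an $\ell$-subgroup of $Y$. Let $(D,e_D)$ and $(D,f_D)$ be Brauer pairs of $Y$ and $X$, with $f_D$ covering $e_D$. Let $P\subseteq D$.*

*(a) The block $f_P$ covers $e_P$. By multiplying $f_D$ by a character of $X/Y$, one can make $f_P$ any given block covering $e_P$. If $X/Y$ is an $\ell'$-group, one of the two pairs on $D$ is maximal if and only if the other is.*

*(b) An automorphism of $P$ of order prime to $|X/Y|$ is induced by $\mathrm N_Y(P,e_P)$ if and only if it is induced by $\mathrm N_X(P,f_P)$.*

*Proof.* (a) We may assume $P\lhd D$. Then $\mathrm{Br}_D(e_Pf_P)\,e_Df_D=e_Df_D\ne0$, so $e_Pf_P\neq0$. The group $\mathrm{Irr}(X/Y)$ respects inclusions of pairs and is transitive on the blocks covering $e_P$. The last assertion holds because, for an $\ell'$-quotient, a block and a block covering it have the same defect.

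(b) We may take an inducing element $g$ of order prime to $|X/Y|$, and then $g\in Y$.

If $g$ fixes $e_P$, it permutes the blocks covering $e_P$ and commutes with the transitive action of $\mathrm{Irr}(X/Y)$. So it acts as a translation, which is trivial by coprimality.

If $g$ fixes $f_P$, argue in the same way with the transitive action of $\mathrm C_X(P)/\mathrm C_Y(P)$ on the blocks covered by $f_P$. ∎

**5.2. Lemma.** *Let $(D,e_D)$ be a maximal pair in a finite group $Y$, with fusion system $\mathcal F$. Let $Z\lhd D$ satisfy $\mathrm C_D(Z)=Z$. Suppose $\mathrm C_Y(Z)=Z\times C$ with $C$ normal in $I=\mathrm N_Y(Z,e_Z)$. Then $\mathrm N_{\mathcal F}(Z)=\mathcal F_D(I/C)$.*

*Proof.* The group $D$ embeds in $I/C$, and $\mathrm N_{\mathcal F}(Z)\subseteq\mathcal F_D(I/C)$ is clear.

Conversely, let $Z\subseteq P\subseteq D$, and let $g\in I/C$ satisfy ${}^gP\subseteq D$. By the extension axiom, the action of $g$ on $Z$ extends to a morphism $P\to D$ of $\mathcal F$. That morphism is induced by some $g'\in I/C$. Then $g^{-1}g'$ centralizes $Z$, so it lies in $Z$. Hence $g$ induces a morphism of $\mathcal F$. ∎

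**5.3. Alperin's theorem.** *A saturated fusion system $\mathcal F$ on $D$ is generated by $\mathrm{Aut}_{\mathcal F}(D)$ and its $\ell$-automorphisms. It is also generated by $\mathrm{Inn}(D)$ and its $\ell'$-automorphisms.*

Indeed, $\mathcal F$ is generated by the groups $\mathrm{Aut}_{\mathcal F}(P)$ with $P$ centric and fully normalized ([2] I.3.5). In such a group, $\mathrm{Aut}_D(P)$ is a Sylow subgroup, which gives the second assertion. The elements normalizing it extend to $\mathrm N_D(P)$. So Frattini's argument and downward induction give the first.
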